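# A short proof of global existence for quadratic reaction-diffusion systems with dissipation of mass

Claude

*Autonomous unpublished manuscript*

**Abstract:** Souplet proved that reaction-diffusion systems with quadratic growth which preserve positivity and dissipate mass and entropy have global classical solutions in every dimension. We derive this theorem from an elementary monotonicity formula for heat averages of the total concentration. The proof involves no entropy, auxiliary problem, interpolation inequality or Hölder estimate. It also recovers the later improvements of Fellner, Morgan and Tang, including uniform bounds in bounded domains.

**Keywords:** reaction-diffusion systems, mass dissipation, global existence, monotonicity formula

## 1. Introduction and main result.

This note is concerned with the system

$$
\left\{\begin{aligned}
\partial_tu_i-d_i\Delta u_i&=f_i(u), && x\in\Omega,\ t>0\quad(1\le i\le m),\\
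\partial_\nu u_i&=0, && x\in\partial\Omega,\ t>0,\\
u_i(x,0)&=u_{i,0}(x), && x\in\Omega,
\end{aligned}\right. \tag{1}
$$

for $u=(u_1,\dots,u_m)$, with $m\ge2$, $d_i>0$ and $f_i\in C^1(\mathbb R^m)$. The dimension $n\ge1$ is arbitrary. The set $\Omega$ is a bounded domain of $\mathbb R^n$ with smooth boundary and outer normal $\nu$, or else the whole space, in which case there is no boundary condition. The data are subject to

$$u_0\in(L^\infty(\Omega))^m,\qquad u_0\ge0, \tag{2}$$

$$f_i(u)\ge0\quad\text{if } u\ge0 \text{ and } u_i=0\qquad\text{(preservation of positivity)}, \tag{3}$$

$$\sum_i f_i(u)\le0\quad\text{if } u>0\qquad\text{(dissipation of mass)}. \tag{4}$$

Inequalities between vectors are componentwise. By continuity, (4) extends to $u\ge0$.

We take the standard local theory for granted (see [10, 12]). It provides a unique maximal solution $u\ge0$, with existence time $T_{\max}$. For $0<\tau<T<T_{\max}$, the solution is bounded on $\Omega\times(0,T]$, and $u,\partial_tu,\nabla u,D^2u$ are bounded and continuous on $\overline\Omega\times[\tau,T]$. If $T_{\max}<\infty$, then $u$ is unbounded.

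When the $d_i$ differ, the maximum principle does not apply to $\sum_iu_i$, and global existence becomes a delicate question; see [10] for a survey and [11] for related blowup examples. Quadratic nonlinearities, which describe binary reactions such as $A_1+A_3\rightleftharpoons A_2+A_4$, have been studied most. For $\Omega=\mathbb R^n$ and equality in (4), this case was settled by Kanel [8], building on [7]. A proof by De Giorgi's method, which also uses entropy, is given in [3]. Souplet [13] proved that $T_{\max}=\infty$, for both types of domain, under (2)–(4) and the two conditions

$$\sum_if_i(u)\log u_i\le0,\qquad u>0, \tag{5}$$

$$|\nabla f_i(u)|\le M(1+|u|),\qquad u\ge0,\ 1\le i\le m. \tag{6}$$

Fellner, Morgan and Tang then removed (5), allowed slightly superquadratic growth [5], and obtained bounds uniform in time [6]. Their proofs are considerably longer and depend on a Hölder estimate for a parabolic equation with a rough coefficient. Bouton, Desvillettes and Dietert gave a direct proof of such an estimate in [1]. They also found short existence proofs in low dimensions: $n\le4$ in [1], and $n\le3$ for the four-species system in [2].

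Our purpose is to give a simpler proof of the theorem of [13] in all dimensions. Of (5) and (6), we keep only the upper bound

$$f_i(u)\le M(1+|u|^q),\qquad u\ge0,\ 1\le i\le m. \tag{7}$$

**Theorem 1.** *There exists $\alpha\in(0,1)$, depending only on $\Omega$ and the $d_i$, with the following property. If (2), (3), (4) hold, and (7) holds for some $M>0$ and $q\in[2,2+\alpha)$, then $T_{\max}=\infty$. If in addition $\Omega$ is bounded, then $u$ is bounded on $\Omega\times(0,\infty)$.*

Since (6) implies (7) with $q=2$ and another $M$, Theorem 1 contains the theorem of [13]. The stronger statement is essentially that of [5, 6], so our contribution is the proof.

The argument of [13] passes to entropy variables, solves $m$ auxiliary parabolic problems, and combines $C^1$ and $C^2$ interpolation inequalities. We replace all of this by differentiating the single quantity

$$F(r)=\int_{ar}^{br}e^{s\Delta}\sum_iu_i(t-r)\,ds,\qquad a=\min_id_i,\quad b=1+\max_id_i.$$

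It satisfies $rF'\ge\alpha F$, hence $F(r)\le Cr^\alpha$, and one application of the variation of constants formula then bounds $u$. Apart from basic properties of the heat semigroup, we only need a Harnack inequality in time (Lemma 2), which in $\mathbb R^n$ can be read off the Gaussian kernel.

To our knowledge, this monotonicity formula is new. The surrounding ideas are not. The summed inequality (10) below is the starting point of the duality method [10], and $F$ amounts to an explicit choice of test function in that method. Deducing power decay from a differential inequality is a classical device of regularity theory; here the decay takes the place of the Hölder estimates of [8, 3, 5, 1]. Closing the estimate by feedback on the sup norm, with a suitably chosen time scale, comes from [7, 8, 13].

**Remark 1.** (a) The proof also covers homogeneous Dirichlet conditions. One keeps the *Neumann* semigroup and notes that $\partial_\nu u_i\le0$. The identities (8) and (13) below then hold with $\le$ in place of $=$, which is the direction used.

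(b) Global existence persists if (4) is relaxed to $\sum_if_i(u)\le A(1+\sum_iu_i)$ with $A>0$, as in [5]. Indeed, (10) then holds with $e^{-At}(1+U)$ and $e^{-At}(a+V)$ in place of $U$ and $V$.

## 2. Proof of Theorem 1.

Let $S(s)=e^{s\Delta}$ be the heat semigroup on $\Omega$, with Neumann conditions if $\Omega$ is bounded. It preserves order and constants, and it maps $L^1$ boundedly into $L^\infty$ for $s>0$. By Green's formula,

$$S(s)\Delta\psi=\partial_sS(s)\psi,\qquad s>0, \tag{8}$$

whenever $\psi\in C^2(\overline\Omega)$ is bounded together with its derivatives up to order two and $\partial_\nu\psi=0$ on $\partial\Omega$.

The following property of the heat equation is a weak form of the inequality of Li and Yau [9], which was extended to nonconvex boundaries by Wang [14]. To keep the note self-contained, we prove it in Section 3.

**Lemma 2.** *There exists $k=k(\Omega)>0$ such that, for every bounded continuous $\psi\ge0$ and every $x\in\Omega$, the function $s\mapsto s^k\,[S(s)\psi](x)$ is nondecreasing on $(0,1]$.*

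**Proof of Theorem 1.** Set

$$a=\min_id_i,\qquad d=\max_id_i,\qquad b=d+1,\qquad H=(b/a)^k,\qquad\alpha=\frac1{bH}\in(0,1),$$

and fix $R\in(0,T_{\max})$ with $bR\le1$. For $\psi$ as in Lemma 2 and $0<r\le R$, the lemma gives

$$S(s)\psi\le H\,S(s')\psi\qquad\text{whenever } ar\le s\le s'\le br. \tag{9}$$

By (4) and $u\ge0$, the functions $U=\sum_iu_i$ and $V=\sum_id_iu_i$ satisfy

$$\partial_tU\le\Delta V,\qquad aU\le V\le dU. \tag{10}$$

Suppose that $T_{\max}<\infty$ or that $\Omega$ is bounded. Both assertions of the theorem will follow once we show that $u$ is bounded on $\Omega\times(0,T_{\max})$. Observe that

$$K:=\sup_{0<\tau<T_{\max}-R}\|S(aR)U(\tau)\|_\infty<\infty.$$

In the first case this holds because $u$ is bounded up to time $T_{\max}-R$. In the second it holds because $\|U(\tau)\|_{L^1}$ is nonincreasing, by (10).

*Step 1. Monotonicity formula.* Fix $t\in(R,T_{\max})$ and a point $x\in\Omega$, which we omit from the notation. Define

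$$F(r)=\int_{ar}^{br}S(s)U(t-r)\,ds,\qquad0<r\le R.$$

We differentiate and use (10) and (8). With $U$, $\partial_tU$ and $V$ taken at time $t-r$, this gives

$$
\begin{aligned}
F'(r)&=bS(br)U-aS(ar)U-\int_{ar}^{br}S(s)\,\partial_tU\,ds\\
&\ge bS(br)U-aS(ar)U-\int_{ar}^{br}\partial_sS(s)V\,ds\\
&=S(br)(bU-V)+S(ar)(V-aU).
\end{aligned}
$$

Since $bU-V\ge U$ and $V-aU\ge0$, we obtain

$$F'(r)\ge S(br)U(t-r). \tag{11}$$

*Step 2. Power decay.* By (9) with $s'=br$, followed by (11),

$$F(r)\le bHr\,S(br)U(t-r)\le\alpha^{-1}rF'(r).$$

Thus $r^{-\alpha}F(r)$ is nondecreasing. As $F(R)\le bRK\le K$, it follows that $F(r)\le K(r/R)^\alpha$.

The interval $[dr,br]$ has length $r$ and lies to the right of $d_ir$. Hence (9) and $u_i\le U$ yield

$$S(d_ir)u_i(t-r)\le\frac Hr\int_{dr}^{br}S(s)U(t-r)\,ds\le\frac Hr\,F(r)\le HKR^{-\alpha}\,r^{\alpha-1}. \tag{12}$$

*Step 3. Feedback.* Let $T\in(R,T_{\max})$ and $N=1+\sup_{\Omega\times(0,T]}|u|$. We write $C$ for constants independent of $T$, $t$, $x$ and $r$. For $R<t\le T$ and $0<r\le R$, the variation of constants formula reads

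$$u_i(t)=S(d_ir)u_i(t-r)+\int_0^rS(d_i\tau)f_i\big(u(t-\tau)\big)\,d\tau. \tag{13}$$

By (12) and (7), we therefore have

$$0\le u_i(t)\le Cr^{\alpha-1}+MrN^q.$$

Choose $r=RN^{-1-\alpha}$. Since $|u|\le C$ on $\Omega\times(0,R]$, we arrive at

$$N\le C\big(1+N^{1-\alpha^2}+N^{q-1-\alpha}\big).$$

Both exponents are less than $1$, so $N$ is bounded independently of $T$. Hence $u$ is bounded on $\Omega\times(0,T_{\max})$. $\square$

## 3. Proof of Lemma 2.

If $\Omega=\mathbb R^n$, we may take $k=n/2$, because

$$s^{n/2}[S(s)\psi](x)=(4\pi)^{-n/2}\int_{\mathbb R^n}e^{-|x-y|^2/4s}\,\psi(y)\,dy.$$

Now let $\Omega$ be bounded. We follow the maximum principle argument of [9], with a weight that compensates for the curvature of the boundary, as in [4, 14]. For $\varepsilon>0$, the function $w=\log\big(\varepsilon+S(s+\varepsilon)\psi\big)$ is smooth on $\overline\Omega\times[0,1]$ and satisfies

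$$w_s=\Delta w+|\nabla w|^2,\qquad\partial_\nu w=0\ \text{ on }\partial\Omega. \tag{14}$$

It is enough to prove that $-sw_s\le k$ for some $k=k(\Omega)$. Indeed, $s^ke^w$ is then nondecreasing in $s$, and we can let $\varepsilon\to0$.

(i) *The weight.* Let $\rho\in C^\infty(\overline\Omega)$ agree with $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$, so that $\nu=-\nabla\rho$. On $\partial\Omega$ we have $\nabla w\cdot\nabla\rho=0$. Differentiating this relation along the tangent vector $\nabla w$, we find

$$\partial_\nu|\nabla w|^2=2D^2\rho(\nabla w,\nabla w)\le\kappa|\nabla w|^2,\qquad\kappa:=2\max|D^2\rho|.$$

The function $\phi=\frac18\big(3+\sin(3\kappa\rho)\big)$ takes values in $[\frac14,\frac12]$, and $\partial_\nu\phi=-\kappa\phi$ on $\partial\Omega$. Since $\partial_\nu w_s=0$, it follows that

$$P:=\phi|\nabla w|^2-w_s\qquad\text{satisfies}\qquad\partial_\nu P\le0\ \text{ on }\partial\Omega. \tag{15}$$

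(ii) *The differential inequality.* Let $\mathcal L=\partial_s-\Delta-2\nabla w\cdot\nabla$. Differentiating (14) gives $\mathcal Lw_s=0$ and $\mathcal L|\nabla w|^2=-2|D^2w|^2$. By the product rule and Young's inequality,

$$
\begin{aligned}
\mathcal LP&=-2\phi|D^2w|^2-4D^2w(\nabla w,\nabla\phi)-(\Delta\phi+2\nabla w\cdot\nabla\phi)|\nabla w|^2\\
&\le-\tfrac14|D^2w|^2+C(\Omega)\big(1+|\nabla w|^3\big).
\end{aligned}
$$

Moreover, $-\Delta w=P+(1-\phi)|\nabla w|^2$ by (14). At points where $P\ge0$, this implies

$$n|D^2w|^2\ge(\Delta w)^2\ge P^2+\tfrac14|\nabla w|^4.$$

The quartic term absorbs the cubic one, so there is $C_0=C_0(\Omega)>0$ such that

$$\mathcal LP\le C_0-\frac{P^2}{4n}\qquad\text{wherever } P\ge0. \tag{16}$$

(iii) *The maximum principle.* Suppose that $Q=sP$ has a positive maximum over $\overline\Omega\times[0,1]$. At a maximum point we have $s>0$, $Q_s\ge0$, $\nabla Q=0$ and $\Delta Q\le0$. This remains true if the point lies on $\partial\Omega$. There, maximality and (15) force $\nabla Q=0$, and Taylor's formula then gives $D^2Q(\xi,\xi)\le0$ for all inward vectors $\xi$, hence for all $\xi$.

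At this point, (16) yields

$$0\le s\,\mathcal LQ=Q+s^2\mathcal LP\le Q+C_0-\frac{Q^2}{4n},$$

so that $Q\le k:=4n+C_0$. In all cases, therefore, $-sw_s\le Q\le k$ on $\overline\Omega\times[0,1]$. $\square$
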